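\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\zero}{\mathbf 0}
\newcommand{\T}{^{\mathsf T}}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\begin{document}

\title{A short proof of the cubic bound\\for Simplex pivots on $0/1$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the cubic bound for Simplex pivots}
\institute{}
\maketitle

\begin{abstract}
Sanit\`a recently proved that a linear program over a $0/1$-polytope in
$\R^d$ can be solved from any feasible basis by $O(d^3)$ Simplex pivots,
degenerate ones included. Her proof relies on an antistalling procedure
to leave nonoptimal vertices, on a study of common faces to count the
vertices visited, and on a duality argument to end at an optimal basis.

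We give a short, self-contained proof of the same theorem. One induction,
in which a tight constraint is either ignored or kept tight, replaces both
the antistalling procedure and the duality argument. The vertices visited
are counted by a Hamming distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dantzig's Simplex method~\cite{Dantzig} solves a linear program (LP) by
walking through its feasible bases. Each step, a \emph{Simplex pivot},
brings a variable of positive reduced cost into the basis. A pivot rule can
only be efficient if a short sequence of such steps to an optimal basis
exists in the first place. For this, a short improving path along the edges
of the feasible region is not enough. A vertex may have exponentially many
bases, and the \emph{degenerate} pivots, which pass from one of them to
another, must be counted too.

LPs over $0/1$-polytopes, or \emph{$0/1$-LPs}, illustrate the difference.
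Improving paths of linear length have long been known to exist on these
polytopes~\cite{Naddef,MatsuiTamura}, and there are pivot rules that make
few nondegenerate pivots on them~\cite{BDLKS}. In the other direction,
Kukharenko and Sanit\`a~\cite{KS} showed that linearly many degenerate
pivots suffice to leave a nonoptimal vertex of any LP. These results do not
combine directly, because from a given basis it may be impossible to leave
along a chosen edge~\cite{BKS}. A polynomial bound on the total number of
pivots was obtained only recently, by Sanit\`a~\cite{San}.

\subsection{Our result and comparison with earlier work}

We give a simpler proof of the main theorem of~\cite{San}.

\begin{theorem}\label{thm:main}
Consider a $0/1$-LP over a polytope $\mathcal P\subseteq\R^d$. Starting at
any feasible basis, some sequence of $O(d^3)$ Simplex pivots, $O(d^2)$ of
them nondegenerate, ends at an optimal basis.
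\end{theorem}

As in~\cite{San}, the system describing $\mathcal P$ is arbitrary. Suppose
that its standard equality form has $n$ variables and $m$ equations, so that
$n-m\leq d$, and let $\mu=\min\{m,n-m\}$. Our sequence has at most
$\sum_{q=1}^{\mu}q^2+n-m$ pivots. This equals the bound
$\sum_{q=1}^{n-m}q\min\{q,m\}+n-m$ of~\cite{San} when $m\geq n-m$, and is
smaller otherwise.

We keep the outer strategy of~\cite{San}: fix a target vertex $t$, and
\emph{lock} nonbasic variables that vanish at $t$, meaning that they are
barred from entering the basis. The main simplification concerns degenerate
pivots, which~\cite{San} treats in two different ways. At a nonoptimal vertex
it invokes the antistalling procedure of~\cite{KS}, which maintains and
updates an improving feasible direction. At an optimal vertex it maintains
and updates an optimal dual solution \cite[Lemma~5]{San}, following the work
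of Fukuda and Terlaky on short admissible pivot sequences~\cite{FT}. We obtain
both of these known results from one short induction
(Lemma~\ref{lem:degenerate}), which updates no auxiliary vector and does not
use duality.

The induction starts from a natural idea, already present in~\cite{KS,BKS}:
lock the leaving variable of each degenerate pivot. As observed
in~\cite{San}, this alone does not yield an optimal basis, since a locked
variable may end up with positive reduced cost. Our remedy is to ask a
question before pivoting. Is there an improving direction that violates the
blocking constraint and no other? If not, the constraint can be ignored, and
no pivot is spent. If so, we pivot and lock, and that direction certifies
that the lock is harmless. Recursions that drop a constraint or make it tight
are classical, as in the work of Bland~\cite{Bland} and Seidel~\cite{Seidel}.
Here the question selects a single branch in advance, which keeps the number
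of pivots linear.

For the nondegenerate pivots, \cite[Lemmas~2--4]{San} shows that either a
variable can be locked, or the smallest face containing $t$ and the current
vertex grows. We only need a coordinate version of this: a variable can be
locked whenever a binary coordinate flips to its value at $t$
(Lemma~\ref{lem:flip}). This follows at once by perturbing a midpoint, a
device also used in~\cite[Lemma~2]{San}. Thus faces and restricted LPs
disappear from the argument as well. Beyond the textbook facts in
Section~\ref{sec:prelim}, no earlier result is used.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Bases and Simplex pivots.}
We write $[n]=\{1,\ldots,n\}$. For $x\in\R^n$ and $S\subseteq[n]$, the
restriction of $x$ to $S$ is $x_S$, and $Z(x)=\{i\in[n]:x_i=0\}$. An LP in
standard equality form is
\begin{equation}\label{eq:LP}
 \max\{c\T x: x\in Q\},\qquad Q=\{x\in\R^n: Ax=b,\ x\geq\zero\},
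\end{equation}
with $A\in\R^{m\times n}$ of rank $m$. We assume that $Q$ is nonempty and
bounded. A vector $y\in\ker(A)$ is \emph{feasible} at $p\in Q$ if
$p+\varepsilon y\in Q$ for some $\varepsilon>0$, or equivalently, if
$y_{Z(p)}\geq\zero$.

A \emph{basis} is a set $B$ indexing $m$ linearly independent columns of $A$.
The indices in $N=[n]\setminus B$ are \emph{nonbasic}. The basis is
\emph{feasible} if the solution of $Ax=b$, $x_N=\zero$ lies in $Q$. This
solution is then a vertex of $Q$, and every vertex arises in this way. For
$j\in N$, let $r^j$ be the unique vector of $\ker(A)$ that is $1$ at $j$ and
$0$ on $N\setminus\{j\}$. The \emph{reduced cost} of $j$ is
$\bar c_j=c\T r^j$. The symbols $N$, $r^j$ and $\bar c_j$ always refer to the
current basis. Each $y\in\ker(A)$ equals $\sum_{j\in N}y_jr^j$, and therefore
\begin{equation}\label{eq:cost}
 c\T y=\sum_{j\in N}\bar c_j\,y_j .
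\end{equation}
A feasible basis with no positive reduced cost is \emph{optimal}.

At a feasible basis with vertex $x$, a \emph{Simplex pivot} chooses an
\emph{entering} index $j\in N$ with $\bar c_j>0$ and moves to
$x'=x+\theta r^j$, where $\theta\geq0$ is as large as $x'\in Q$ allows. We say
that an index $g$ \emph{may leave} if $r^j_g<0$ and $x'_g=0$. These are the
minimizers in the usual ratio test. Exchanging any one of them for $j$ gives
a feasible basis with vertex $x'$. The pivot is \emph{nondegenerate} if
$\theta>0$, that is, if $r^j$ is feasible at $x$, and \emph{degenerate}
otherwise.

\paragraph{$0/1$-LPs.}
In a $0/1$-LP we maximize a linear function over a polytope
$\mathcal P=\{v\in\R^d: Ev=f,\ Hv\leq h,\ v\geq\zero\}$ whose vertices belong
to $\{0,1\}^d$. The rows of $E$, if any, are linearly independent, and
redundant inequalities are allowed. Bases and pivots are those of the
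form~\eqref{eq:LP} in the variables $x=(v,s)$, where $s=h-Hv$ is the vector of
slacks. Here $n-m=d-\operatorname{rank}(E)\leq d$. If $V\subseteq[n]$ indexes
the variables $v$, then:
\begin{enumerate}[label=(P\arabic*)]
\item $x_V\in\{0,1\}^d$ for every vertex $x$ of $Q$, and so $x_V\in[0,1]^d$
for all $x\in Q$;
\item the map $y\mapsto y_V$ is injective on $\ker(A)$, as $v$ determines $s$.
\end{enumerate}

\section{Degenerate pivots at a single vertex}\label{sec:degenerate}

This section applies to every LP of the form~\eqref{eq:LP}. In the next
lemma, $J$ is the set of locked indices, and $W$ is the set of tight
constraints that are not being ignored.

\begin{lemma}\label{lem:degenerate}
Consider a feasible basis with vertex $x$. Let
$J\subseteq N\subseteq W\subseteq Z(x)$ and $q=|N\setminus J|$. By degenerate
Simplex pivots with entering indices outside $J$ and leaving indices in $W$,
one can reach either
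\begin{enumerate}[label=(\alph*)]
\item within $q$ pivots, a basis where $\bar c_j\leq0$ for all
$j\in N\setminus J$; or
\item within $q-1$ pivots, a basis where $\bar c_j>0$ and $r^j_W\geq\zero$ for
some $j\in N\setminus J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that such pivots preserve the inclusions $J\subseteq N\subseteq W$. We
use induction on $|W\setminus J|$. If the initial basis is as in (a), which is
the case when $W=J$, no pivot is needed. The same is true if it is as in (b),
since then $q\geq1$. Otherwise, there are $j\in N\setminus J$ and $g\in W$ with
$\bar c_j>0$ and $r^j_g<0$. In particular $g\notin N$. Call $y\in\ker(A)$ a
\emph{witness} if
\[
 c\T y>0,\qquad y_J=\zero,\qquad y_{W\setminus\{g\}}\geq\zero,\qquad y_g<0 .
\]

\emph{If there is no witness, ignore $g$.} Apply the induction hypothesis to
$J$ and $W\setminus\{g\}$. The same pivots work for $W$. Indeed, (a) does not
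involve $W$, and a direction supplied by (b) is nonnegative at $g$, or else it
would be a witness.

\smallskip
\emph{If there is a witness $y$, lock $g$.} Since $x_g=0$ and $r^j_g<0$,
letting $j$ enter and $g$ leave is a degenerate Simplex pivot. Perform it, and
apply the induction hypothesis to $J\cup\{g\}$ and $W$. The parameter $q$ has
dropped by one, which pays for the pivot. If the outcome is (b), we are done.
If it is (a), then at the final basis every nonbasic $i\notin J\cup\{g\}$ has
$\bar c_i\leq0$ and $y_i\geq0$. As $y_J=\zero$, equation~\eqref{eq:cost} gives
\[
 0<c\T y\leq\bar c_g\,y_g .
\]
Hence $\bar c_g<0$, and (a) holds for $J$ as well.\qed
\end{proof}

We will apply the lemma with $W=Z(x)$. Outcome (b) then says that some index
outside $J$ can enter in a nondegenerate Simplex pivot.

\section{Reaching the value of a target vertex}\label{sec:target}

From now on, \eqref{eq:LP} is the standard equality form of a $0/1$-LP, and
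$\mu=\min\{m,n-m\}$. Fix any vertex $t$ of $Q$ as the \emph{target}.

\begin{theorem}\label{thm:target}
Starting at any feasible basis, at most $\sum_{q=1}^{\mu}q^2$ Simplex pivots,
at most $\sum_{q=1}^{\mu}q$ of them nondegenerate, suffice to reach a vertex
$x$ with $c\T x\geq c\T t$.
\end{theorem}

The reason is that a binary coordinate cannot flip twice without flipping
once towards $t$, and such a flip lets us lock a variable.

\begin{lemma}\label{lem:flip}
Suppose that a Simplex pivot moves from $x$ to $x'$, and that
$x_i\neq x'_i=t_i$ for some $i\in V$. Then some index of $Z(t)$ may leave.
\end{lemma}

\begin{proof}
Let $j$ be the entering index and $p=\frac12(x'+t)\in Q$. Either $p_i=1$ and
$r^j_i>0$, or $p_i=0$ and $r^j_i<0$. By (P1), $r^j$ is not feasible at $p$, so
there is an index $g$ with $r^j_g<0$ and $p_g=0$. The latter means
$x'_g=t_g=0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:target}]
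We maintain a set $J\subseteq N\cap Z(t)$ of locked indices, and write
$q=|N\setminus J|=n-m-|J|$. Initially $J=N\cap Z(t)$. Then $q\leq\mu$, because
$t$ has at most $m$ nonzero coordinates. While the current vertex $x$
satisfies $c\T x<c\T t$, we perform the following \emph{iteration}.

Apply Lemma~\ref{lem:degenerate} to $J$ and $W=Z(x)$. Outcome (a) is
impossible: $t-x$ is zero on $J$ and nonnegative on $N$, so~\eqref{eq:cost}
would give $c\T t\leq c\T x$. Hence $q\geq1$, and after at most $q-1$
degenerate pivots we can make a nondegenerate one whose entering index is
outside $J$. If an index of $Z(t)$ may leave in this last pivot, we choose it
and add it to $J$. Otherwise we choose any index that may leave. The iteration
takes at most $q$ pivots, exactly one of them nondegenerate.

We claim that at most $q$ iterations start with the same set $J$. The space
$\{y\in\ker(A):y_J=\zero\}$ has dimension $q$, as the vectors $r^j$ with
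$j\in N\setminus J$ form a basis of it. By (P2), we can select a set
$I\subseteq V$ of $q$ coordinates such that $y\mapsto y_I$ is injective on
this space. So distinct points of $Q$ that vanish on $J$ differ on $I$. In
particular, the Hamming distance between $x_I$ and $t_I$ lies in
$\{1,\ldots,q\}$ at the start of each of these iterations. An iteration that
does not enlarge $J$ flips at least one coordinate in $I$, and by
Lemma~\ref{lem:flip} it flips none towards $t$. It therefore increases this
distance, and the claim follows.

Each enlargement of $J$ lowers $q$ by one. Summing over $q=1,\ldots,\mu$ gives
both bounds.\qed
\end{proof}

\section{Final bound}\label{sec:final}

One more application of Lemma~\ref{lem:degenerate} completes the argument.

\begin{proof}[of Theorem~\ref{thm:main}]
Theorem~\ref{thm:target}, with an optimal vertex as the target, brings us to
an optimal vertex $x$. Now apply Lemma~\ref{lem:degenerate} with
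$J=\varnothing$ and $W=Z(x)$. Outcome (b) would give a point of $Q$ better
than $x$. So the outcome is (a), which is an optimal basis, reached within
$n-m$ further degenerate pivots. Since $\mu\leq n-m\leq d$, the whole sequence
has at most $\sum_{q=1}^{\mu}q^2+n-m=O(d^3)$ pivots, and at most
$\mu(\mu+1)/2=O(d^2)$ of them are nondegenerate.\qed
\end{proof}

We close with two remarks. First, the target in Theorem~\ref{thm:target} need
not be optimal, so we also recover \cite[Theorem~2]{San}, on which the
simulation of monotone paths in~\cite{San} rests. Second,
Theorem~\ref{thm:main} is an existence statement, but for rational data our
sequence can be computed in polynomial time. An application of
Lemma~\ref{lem:degenerate} asks at most $n$ times whether a witness exists,
and after scaling to $c\T y\geq1$ and $y_g\leq-1$ this is a linear feasibility
problem. The procedures of~\cite{KS,San} are computationally lighter: once
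the target and an optimal basis are supplied, they solve no auxiliary LP.

\paragraph{AI Disclosure.}
This paper, including its proofs, was written by an AI system.

\end{document}
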